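\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dGAP}{\textsf{DynGAP}}

\begin{document}
\title{Online Non-linear Optimization with Departures,\\ with Applications to Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online assignment and routing with the objective $\sum_e(\text{load of }e)^\alpha$ when jobs may leave as well as arrive, and may be reassigned at a cost. We show that departures do not change the optimal competitive ratio. With an amortized number of reassignments that depends only on $\alpha$ and $\eps$, one can stay within $(1+\eps)^\alpha\alpha^\alpha$ of the current fractional optimum, or within $(1+\eps)^\alpha(2^{1/\alpha}-1)^{-\alpha}$ of the current integer optimum. These are the ratios known for arrivals alone, and bounded recourse cannot improve them.

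We then determine how many reassignments are needed. For congestion on $m$ resources, where each job chooses among given load vectors, ratio $O(D\log m)$ and recourse $O(R)$ can be had together exactly when $\binom{R+D}{R}\ge(\log m)^{\Omega(1)}$. In particular, a constant number of reroutings per request gives ratio $O(\log^{1+\eps}m)$ in every directed network. The algorithm of Awerbuch, Azar, Plotkin and Waarts uses logarithmically many. All of the upper bounds come from one greedy algorithm, in which jobs lease their assignments on a fictitious clock.
\end{abstract}

\section{Introduction}

Gupta, Krishnaswamy and Pruhs~\cite{GKP} used convex duality to show that a greedy rule is $\alpha^\alpha$-competitive for fractional assignment and routing when a resource with load $x$ costs $x^\alpha$. The bound does not depend on the size of the system. It does depend on jobs staying forever, whereas connections close and bookings are cancelled. We consider the version of their problems in which jobs can leave without warning.

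\medskip\noindent{\bf Definition of \dGAP:} There are $m$ resources and an exponent $\alpha>1$. Job $j$ arrives with a finite \emph{menu} $K_j\subset\mathbb{R}_{\ge0}^{m+1}$ of options and a \emph{weight} $w_j>0$, and it may later depart. Coordinate $e\ge1$ of an option is the load it puts on resource $e$, and coordinate $0$ is an assignment cost. After every update the algorithm holds an option $v_j\in K_j$ for each job present. Its cost is $\Phi(\sum_j v_j)$, where
\[
\Phi(x)=x_0+\sum_{e=1}^m x_e^\alpha .
\]
It is \emph{$\rho$-competitive} if this cost is always at most $\rho\cdot\OPT$, where $\OPT$ is the optimum for the jobs currently present. Changing the option of job $j$ costs $w_j$. The algorithm has \emph{recourse} $R$ if these costs never total more than $R$ times the weight of the jobs that have arrived. In the \emph{fractional} problem, both the algorithm and the optimum give each job a distribution on its menu, the job contributes the mean vector, and moving a $\delta$ fraction of it costs $\delta w_j$.

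If every option loads a single resource, this is the generalized assignment problem of~\cite{GKP} on unrelated machines.

\medskip\noindent{\bf Definition of Dynamic Routing:} The resources are the edges of a directed network, and the options of a request are its source--sink paths, possibly confined to a subnetwork of its own. A path loads each of its edges by demand divided by capacity. The objective is either the power $\Phi$ or the \emph{congestion}, which is the largest load.

\medskip
Reassignments cannot be avoided, since without them the ratio for congestion is $\Omega(\sqrt m)$~\cite{ABK}. Awerbuch, Azar, Plotkin and Waarts~\cite{AAPW} obtained a logarithmic ratio by rerouting each request a logarithmic number of times. This leaves two questions. Do the size-independent ratios for $\Phi$ survive departures, with size-independent recourse? And how much recourse is really needed?

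\medskip\noindent{\bf Our Contribution.} We answer both questions. Our algorithms are deterministic and allow arbitrary menus and weights.

\begin{itemize}
\item \emph{The optimal ratio} (Theorems~\ref{thm:sharp} and~\ref{thm:ratio}). Recourse $O(\frac\alpha\eps\log\frac{2\alpha}\eps)$ suffices for ratio $(1+\eps)^\alpha\alpha^\alpha$ in the fractional problem and $(1+\eps)^\alpha(2^{1/\alpha}-1)^{-\alpha}$ in the integer problem. Nothing here depends on the number of jobs or resources, or on the range of the loads or weights. No algorithm with bounded recourse beats the first constant, and no deterministic integer algorithm with bounded recourse beats the second.

\item \emph{The optimal recourse} (Theorems~\ref{thm:trade} and~\ref{thm:lower}). If $\binom{R+D}{R}\ge\alpha$, then recourse $O(R)$ suffices for ratio $O(D\alpha)^\alpha$. For congestion, $\binom{R+D}R\ge\log_2 m$ gives ratio $O(D\log m)$. This tradeoff is optimal up to constant factors in $R$ and $D$, even for randomized algorithms and unit weights.
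\end{itemize}

So the ratio $O(\log m)$ of~\cite{AAPW} needs only $O(\log^\eps m)$ amortized reroutings, and $O(1/\eps)$ reroutings give ratio $O(\eps^{-1}\log^{1+\eps}m)$. Ratio $O(\log m)$ with constant recourse is impossible. The lower bound on the tradeoff uses options that load many resources, and it holds for routing with confined requests. We do not prove it for unrelated machines or for unconfined routing.

The algorithm builds on an observation of~\cite{GKP}: time slots can be treated as machines. We invent a clock, and let each job lease an option for as long a stretch of clock time as $w_j$ will buy at marginal cost. The job is reassigned only when its lease ends. The clock stands still while the solution is good and runs while it is bad. Hence the total price of all leases, which is the integral of $\Phi$, is much larger than the integral of $\OPT$. On the other hand, a maximal inequality lets us charge all but a few leases per job to the optimum. These two facts are compatible only if few leases are ever bought.

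\paragraph{Roadmap:} Section~\ref{sec:gap} describes the algorithm and proves the sharp ratios. Section~\ref{sec:routing} gives the tradeoff and applies it to routing. Section~\ref{sec:lower} contains the lower bounds.

\subsection{Related Work}

For arrivals only, the optimal ratio for congestion is $\Theta(\log m)$~\cite{AAFPW,ANR}. Greedy assignment is $O(\alpha)^\alpha$-competitive for $\Phi$~\cite{AAGKKV}. Caragiannis~\cite{Car} showed that $(2^{1/\alpha}-1)^{-\alpha}$ is the best deterministic integer ratio, and the fractional bound $\alpha^\alpha$ is from~\cite{GKP}. Later work treats more general convex programs~\cite{ABC} and relates competitive ratios to martingale inequalities~\cite{KMPS}.

With departures, the closest work is~\cite{AAPW}, which Even and Medina~\cite{EM} reanalyzed by the primal-dual method. Its bound on reroutings holds for each request, while ours is amortized. Its benchmark is the largest optimum seen so far. Westbrook~\cite{Wes} studied the current optimum as a benchmark, with reassignment costs. Constant recourse with a logarithmic ratio was known for unit jobs under restricted assignment~\cite{PW}. In undirected networks with unconfined requests, oblivious routing has a logarithmic ratio for fractional routing with no rerouting at all~\cite{Rac}. Krishnaswamy, Li and Suriyanarayana~\cite{KLS} obtained a constant ratio with logarithmic recourse for arrivals on unrelated machines. They also showed that with departures, ratio $c$ for $n$ jobs needs recourse $n^{\Omega(1/c)}$. Bhattacharya, Buchbinder, Levin and Saranurak~\cite{BBLS} instead compare recourse with the best offline recourse.

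We borrow several ideas. Pricing (resource, time) pairs was used by Azar et al.~\cite{AKPPW} for jobs whose durations are known. Our lease ends are the nodes of a Fenwick tree~\cite{Fen}, and the binomial forest resembles the binomial transformation of Bentley and Saxe~\cite{BS}. Lemma~\ref{lem:max} is a dyadic maximal inequality of Hardy--Littlewood type. Gupta, Guruganesh, Kumar and Wajc~\cite{GGKW} showed that dynamic bin packing with general movement costs is as hard as online bin packing, and the second part of Theorem~\ref{thm:ratio} is the same phenomenon.

\section{The Dynamic Generalized Assignment Problem}\label{sec:gap}

In Sections~\ref{sec:gap} and~\ref{sec:routing} a menu may be any nonempty compact set of nonnegative vectors. A job whose menu contains $0$ takes that option and is ignored. Write $\partial_v\Phi(x)=\Phi(x+v)-\Phi(x)$. By convexity in each coordinate, $\partial_v\Phi(x)$ is nondecreasing in $x$, and
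\begin{equation}\label{eq:super}
\sum_j\partial_{v_j}\Phi(x)\le\partial_{\sum_jv_j}\Phi(x).
\end{equation}

\subsection{The Algorithm}

\noindent{\bf Where leases may end.} A \emph{dyadic interval} is a set $[i2^a,(i+1)2^a)$ with integers $i\ge0$ and $a$. A \emph{node} is a positive dyadic rational. For a node $z$, let $\low(z)$ be the largest power of two, possibly less than $1$, of which $z$ is an integer multiple. Put
\[
F(z)=[z-\low(z),z),\qquad p(z)=z+\low(z).
\]
Thus $F(z)$ is the largest dyadic interval ending at $z$, and $\low(p(z))\ge2\low(z)$.

The \emph{chain} of a time $s\ge0$ is the set of nodes $z$ with $s\in F(z)$. These are the right ends of the dyadic intervals containing $s$. They form a doubly infinite increasing sequence in which $z$ is followed by $p(z)$. Any two chains eventually agree, so nodes have integer \emph{ranks} with $\rk(1)=0$ and $\rk(p(z))=\rk(z)+1$. Each chain has one node of each rank. If $s$ is itself a node, its chain consists of the nodes $s+2^i$ with $2^i<\low(s)$, followed by $p(s),p^2(s),\dots$. In particular,
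\begin{equation}\label{eq:interior}
\text{if the node $s$ is interior to $F(y)$, then $y=p^i(s)$ for some $i\ge1$.}
\end{equation}
For $z$ on the chain of $s$, let $z^-$ precede it on that chain. The \emph{tail} of $[s,z)$ is $C(s,z)=[z^-,z)$. Its length is $\low(z^-)\ge z^--s$, so the tail covers at least half of $[s,z)$.

We also restrict which ranks a job may jump between. Fix integers $R\ge0$ and $D\ge1$. Consider the tree of words $(d_1,\dots,d_l)$ with $0\le l\le R$ and $D\ge d_1\ge\dots\ge d_l\ge1$, where the parent of a word is obtained by deleting its last letter. It has $S=\binom{R+D}R$ vertices, and lexicographic order is a preorder. Place a copy of the tree, in this order, on each set $\{iS,\dots,iS+S-1\}$, $i\in\mathbb{Z}$. Say that $k'$ is \emph{visible} from $k$ if $k<k'$ and either $k'$ is a root or its parent is at most $k$. From $-\infty$, exactly the roots are visible. When $R=0$, every integer is a root.

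\begin{lemma}\label{lem:forest}
{\rm(a)} $k+1$ is visible from $k$. If $k'$ is visible from $k$, it is visible from every integer between them.
{\rm(b)} At most $D$ non-roots are visible from $k$.
{\rm(c)} If $k'$ is the largest integer at most $\kappa$ that is visible from $k\ge-\infty$, then $k'$ lies on the path from the root of $\kappa$ to $\kappa$.
\end{lemma}
\begin{proof}
Part (a) is immediate. For (b), let $k=(d_1,\dots,d_l)$ and $d_0=D$. The parent of a visible non-root is $k$ or an ancestor of $k$. So the visible non-roots are the words $(d_1,\dots,d_{i-1},d)$ with $d_i<d\le d_{i-1}$, together with at most $d_l$ children of $k$. For (c), let $a$ be the first vertex on the path that exceeds $k$. It is visible from $k$. Every integer in $(a,\kappa]$ is a proper descendant of $a$, so its parent exceeds $k$ and it is not visible.
\end{proof}

\noindent{\bf Online Leasing Algorithm Description:} The algorithm has parameters $\rho,R,D$ and a clock that starts at $0$. A \emph{lease} for job $j$ is an option $v\in K_j$ with an interval $[s,z)$, where $s$ is the clock value at purchase and $z$ is on the chain of $s$. The job uses $v$ until the clock reaches $z$. Leases are never cancelled, even if the job departs. The \emph{booked load} $f(u)$ is the sum of the options of all leases bought so far that contain $u$. The \emph{price} of a new lease is
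\[
\int_s^z\partial_v\Phi(f(u))\,du .
\]
The \emph{quote} to $j$ for $[s,z)$ is the least price over $v\in K_j$.

Let $r_j$ be the clock value when $j$ arrives. The \emph{milestones} of $j$ are the nodes on the chain of $r_j$. The following ends $z$ are \emph{admissible} for a lease of $j$ starting at $s$.
\begin{itemize}
\item If $s=r_j$: the milestones whose rank is a root.
\item If $s>r_j$: the nodes $z\le p(s)$ on the chain of $s$, which are those for which $[s,z)$ is dyadic. If $s$ is a milestone, also the milestones whose rank is visible from $\rk(s)$.
\end{itemize}

To \emph{scan} for a set of jobs at time $s$, go down the chain of $s$ from late to early. At node $z$, take in turn each job $j$ that still needs a lease and for which $z$ is admissible. If its quote is at most $w_j$, it buys the cheapest lease on $[s,z)$. Otherwise it \emph{refuses} the quote. All late enough nodes are refused, since prices are at least $(z-s)\min_{v\in K_j}\Phi(v)$. Every job has admissible nodes arbitrarily close to $s$, where prices tend to $0$. So the scan is effectively finite, and gives every job a lease.

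When a job arrives, we scan for that job alone. After each arrival or departure we run the following loop.
\begin{quote}
While the current assignment costs more than $\rho\cdot\OPT$: advance the clock to the earliest end of a current lease of a present job, and scan for all present jobs whose leases end there.
\end{quote}
The algorithm is $\rho$-competitive whenever the loop stops. What we must prove is a bound on the recourse.

\subsection{Algorithm Analysis}

Call a lease a \emph{jump} if it runs from $r_j$ or a milestone to a milestone, and a \emph{step} otherwise. The interval $[z,p(z))$ between consecutive milestones is dyadic, and we call it a \emph{block}. A job that does not jump over a block crosses it by steps, each a proper dyadic subinterval of the block.

\begin{lemma}\label{lem:structure}
{\rm(a)} When a quote for $[s,z)$ is made, every existing lease whose end $y$ lies in $(s,z)$ has $\rk(z)$ visible from $\rk(y)$. If $s>r_j$ for the job $j$ being quoted and $z\le p(s)$, there is no such lease.
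{\rm(b)} Every step of job $j$ has price more than $w_j/2$.
\end{lemma}
\begin{proof}
(a) For an arriving job, $\rk(z)$ is a root. Otherwise the clock has just reached $s$, and leases bought in the present scan end at $z$ or later. An older lease with end $y>s$ has $s$ interior to $F(y)$, so $y=p^i(s)$ with $i\ge1$ by~\eqref{eq:interior}. If $y<z$, then $z>p(s)$, so $\rk(z)$ is visible from $\rk(s)$. Now apply Lemma~\ref{lem:forest}(a).

(b) Let $I$ be the step and $I^+$ its dyadic parent, which lies in the same block. The lease of $j$ that contains the left end of $I^+$ is dyadic, and is equal to $I$ or disjoint from it. So it is a proper subinterval of $I^+$ with the same left end. When $j$ bought it, $j$ had just refused $I^+$. By (a), the booked load was then constant on $I^+$. Hence every option had price more than $w_j/2$ on $I$, and prices never fall.
\end{proof}

Stop the algorithm after any scan. Let $T$ be the clock value, $L(u)$ the booked load, and $W$ the weight of all jobs that have arrived. For $t<T$, let $\J(t)$ be the set of jobs present while the clock moved past $t$. Let $(v_j^*(t))_{j\in\J(t)}$ be an optimal solution for them, with sum $V^*(t)$. Put
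\[
E=\int_0^\infty\Phi(L(u))\,du,\qquad E^*=\int_0^T\Phi(V^*(t))\,dt .
\]
Prices telescope, so $E$ is the total price of all leases. The clock moves past $t$ only when $\Phi(L(t))>\rho\,\Phi(V^*(t))$. Therefore
\begin{equation}\label{eq:clock}
E^*\le E/\rho .
\end{equation}

A lease is \emph{renewed} if its job has bought a later one. In that case $j\in\J(t)$ from $r_j$ until the end of the lease. The leases that are not renewed have total price at most $W$. Give each lease the weight of its job. The reassignment cost is at most the weight of the renewed leases, and by Lemma~\ref{lem:structure}(b) the steps contribute at most $2E$ to this. A bound on this weight in terms of $W$ also shows that the loop stops, because every iteration renews a lease.

The next two lemmas let us charge quotes to the optimum. The difficulty is that a quote may be large because of short leases that are long gone by the time we charge it. Lemma~\ref{lem:max} shows that a short lease can inflate only a limited amount of later time. The relevant parameter is
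\[
\Gamma=\max_k\sum_{i\ge1:\ k+i\text{ visible from }k}2^{-(i-1)/(2\alpha)}\ \ge 1 .
\]

\begin{lemma}\label{lem:max}
For each resource $e\ge1$ there is a function $\Psi_e\ge0$ with $\int_0^\infty\Psi_e\le(1+\Gamma)\int_0^\infty L_e^\alpha$ and the following property. Let $f$ be the booked load when a quote for $[s,z_0)$ was made. Let $z=z_0$, or, if $R=0$, let $z$ be any node on the chain of $s$. Then for all $t\in C(s,z)$,
\[
\int_0^1\xi^{1/(2\alpha)}f_e\big(s+\xi(z-s)\big)^\alpha\,d\xi\le\Psi_e(t).
\]
\end{lemma}
\begin{proof}
We drop the subscript $e$. For a node $y$, let $L^{\ge y}(u)$ and $L^{>y}(u)$ be the parts of $L(u)$ due to leases that end at or after $y$, and after $y$, respectively. Set
\[
E_y=\int_{F(y)}\big(L^{\ge y}(u)^\alpha-L^{>y}(u)^\alpha\big)\,du .
\]
All leases containing $u$ end on the chain of $u$, so $\sum_yE_y=\int L^\alpha$ by telescoping. With $C_i(y)=[p^{i-1}(y),p^i(y))$, define
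\[
\Psi(t)=L(t)^\alpha+\sum_y\ \sum_{i:\ \rk(y)+i\text{ visible from }\rk(y)}2^{-(i-1)/(2\alpha)}\,E_y\,\frac{\mathbf 1[t\in C_i(y)]}{|C_i(y)|}.
\]
This has the required integral.

Now consider the moment of the quote. For $y$ on the chain of $s$, let $a_y$ be the load of the leases then existing that end at or after $y$. They all contain $[s,y)$. Put $\Delta_y=a_y^\alpha-a_{p(y)}^\alpha$. For $u\in[s,z)$ we have $f(u)^\alpha=a_z^\alpha+\sum_{u<y<z}\Delta_y$. So the integral in the statement is at most
\[
a_z^\alpha+\sum_{s<y<z}\Delta_y\Big(\frac{y-s}{z-s}\Big)^{1+1/(2\alpha)} .
\]
The first term is at most $L(t)^\alpha$. Take $y$ with $\Delta_y>0$ and write $z=p^i(y)$, so that $C(s,z)=C_i(y)$. By Lemma~\ref{lem:structure}(a), or trivially if $R=0$, the rank $\rk(y)+i$ is visible from $\rk(y)$. Leases are only ever added, so by convexity the integrand of $E_y$ is at least $\Delta_y$ on $[s,y)$. Thus $(y-s)\Delta_y\le E_y$. Also
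\[
z-s\ge|C_i(y)|\ge2^{i-1}\low(y)\ge2^{i-1}(y-s).
\]
Hence the term for $y$ is at most $2^{-(i-1)/(2\alpha)}E_y/|C_i(y)|$, which is a term of $\Psi(t)$.
\end{proof}

A \emph{charge} is a quote to a job $j$ for an interval $[s,z_0)$, accepted or refused, together with a \emph{target} $z\ge z_0$ on the chain of $s$. We require that $z=z_0$ unless $R=0$, and that $j\in\J(t)$ for all $t$ in the tail $C(s,z)$. One quote may be used in several charges.

\begin{lemma}\label{lem:charge}
Let $0<\beta,\delta\le1$. Consider a family of charges in which the tails belonging to any one job are disjoint, and always $z_0-s\le\delta(z-s)$. The sum of their quotes is at most
\[
\beta E+2\sqrt\delta\,\big(6\alpha(1+\Gamma)/\beta\big)^\alpha E^* .
\]
\end{lemma}
\begin{proof}
For scalars $x,v\ge0$, the cases $v\le x/\alpha$ and $v>x/\alpha$ give
\[
(x+v)^\alpha-x^\alpha\le3\alpha vx^{\alpha-1}+(1+\alpha)^\alpha v^\alpha .
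\]
Spread each quote $Q$ uniformly over its tail $C$. At $t\in C$, bound $Q$ by the price that $v=v_j^*(t)$ had when the quote was made. Since $|C|\ge(z-s)/2$,
\begin{equation}\label{eq:rate}
\frac Q{|C|}\le2\delta(1+\alpha)^\alpha\Phi(v)+6\alpha\sum_{e\ge1}v_eA_e,
\qquad A_e=\int_0^\delta f_e\big(s+\xi(z-s)\big)^{\alpha-1}d\xi .
\end{equation}
For $V,x\ge0$ and $\theta>0$ we have $Vx^{\alpha-1}\le\theta^{1-\alpha}V^\alpha+\theta x^\alpha$, by the cases $V\le\theta x$ and $V>\theta x$. Let $\eta=\beta/(6\alpha(1+\Gamma))$ and take $\theta=\eta\,\xi^{1/(2\alpha)}$. Then $\theta^{1-\alpha}\le\eta^{1-\alpha}\xi^{-1/2}$, and Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:young}
V_e^*(t)\,A_e\le2\sqrt\delta\,\eta^{1-\alpha}V_e^*(t)^\alpha+\eta\,\Psi_e(t).
\end{equation}

Sum~\eqref{eq:rate} over the charges whose tails contain $t$. There is at most one per job. By~\eqref{eq:super}, the terms $\Phi(v_j^*(t))$ sum to at most $\Phi(V^*(t))$. The terms $v_eA_e$ sum to at most $V_e^*(t)$ times the largest $A_e$, to which~\eqref{eq:young} applies. The total is at most
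\[
\big(2\delta(1+\alpha)^\alpha+12\alpha\sqrt\delta\,\eta^{1-\alpha}\big)\Phi(V^*(t))+6\alpha\eta\sum_{e\ge1}\Psi_e(t).
\]
As $\eta\le1/(12\alpha)$, the first coefficient is at most $2\sqrt\delta\,\eta^{-\alpha}$. Integrating over $t<T$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:sharp}
For $\alpha>1$ and $0<\eps\le1$, \dGAP{} has deterministic algorithms with recourse $O(\frac\alpha\eps\log\frac{2\alpha}\eps)$ and competitive ratio
\[
(1+\eps)^\alpha\alpha^\alpha\ \text{ (fractional)},\qquad(1+\eps)^\alpha(2^{1/\alpha}-1)^{-\alpha}\ \text{ (integer)}.
\]
\end{theorem}
\begin{proof}
In the integer case let $N=1$. In the fractional case let $N=\lceil1/\eps\rceil$, and replace job $j$ by $N$ pieces that arrive and depart together. Each piece has menu $\operatorname{conv}(K_j)/N$ and weight $w_j/N$. The optimum for the pieces is the fractional optimum, and we choose it to treat the pieces of a job alike. From now on, pieces are the jobs of the algorithm.

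Let $c_N=1/\big(N((1+1/N)^{1/\alpha}-1)\big)$. Then $\alpha\le c_N\le(1+1/N)\alpha$ and $c_1=(2^{1/\alpha}-1)^{-1}$. Run the algorithm with $R=0$ and $\rho=c^\alpha$, where $c=(1+\eps)c_N$. After dividing $\eps$ by $3$, this gives the stated ratios. Note that $\Gamma=1/(1-2^{-1/(2\alpha)})\le4\alpha$.

\emph{Steps.} When a step $I$ is bought, the booked load is constant on $I$ by Lemma~\ref{lem:structure}(a). So a renewed step of $j$ has price at most $\int_I\partial_{v_j^*(t)}\Phi(L(t))\,dt$. Apply~\eqref{eq:super} to each of $N$ identical sets of pieces. At time $t$, these integrands sum to at most $N\partial_{V^*(t)/N}\Phi(L(t))$.

With $\theta=1/(Nc+1)$, convexity gives $(x+y/N)^\alpha\le(1-\theta)^{1-\alpha}x^\alpha+\theta^{1-\alpha}(y/N)^\alpha$. Hence
\[
N\partial_{V/N}\Phi(L)\le\mu\Phi(L)+\lambda\Phi(V),\qquad
\mu=N\big((1+\tfrac1{Nc})^{\alpha-1}-1\big),\quad\lambda=(c+\tfrac1N)^{\alpha-1}.
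\]
Coordinate $0$ is covered because $\lambda\ge1$. By~\eqref{eq:clock}, the renewed steps have total price at most $(\mu+\lambda/\rho)E$, and
\[
\mu+\lambda/\rho=N\big((1+\tfrac1{Nc})^\alpha-1\big)\le\frac1{1+\eps}\le1-\frac\eps2 .
\]
The middle inequality holds because $x\mapsto N((1+x/N)^\alpha-1)$ is convex, is $0$ at $0$, and is $1$ at $1/c_N$.

\emph{Jumps.} Let $z_k$ be the milestone of $j$ of rank $k$, and let its first lease end at $z_{k_0-1}$. On arrival, $j$ refused a quote for $[r_j,z_{k_0})$, and this quote exceeds $w_j$. The later jumps of $j$ start at milestones $z_{k-1}$ with distinct $k\ge k_0$. Fix a positive integer $q$. For each renewed jump with $k>k_0+q$, charge the refused quote with target $z_k$. The tail $[z_{k-1},z_k)$ lies inside the jump, and
\[
z_{k_0}-r_j\le\low(z_{k_0})\le2^{-q}\low(z_{k-1})\le2^{-q}(z_k-r_j).
\]
At most $q+2$ renewed jumps of $j$ are left uncharged. By Lemma~\ref{lem:charge} with $\beta=\eps/8$ and $\delta=2^{-q}$, the weight $H$ of all renewed jumps satisfies
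\[
H\le(q+2)W+\tfrac\eps8E+2^{1-q/2}(240\alpha^2/\eps)^\alpha E^* .
\]
Some $q=O(\alpha\log(2\alpha/\eps))$ makes the last coefficient at most $\eps/8$. Since $E^*\le E$, we get $H\le(q+2)W+\eps E/4$.

The price of a lease is at most its weight, so $E\le W+H+(1-\eps/2)E$. Therefore $E\le4(q+3)W/\eps$. The reassignment cost is at most $H+2E=O(q/\eps)\,W$.
\end{proof}

\section{Routing with Few Reroutings}\label{sec:routing}

For congestion one takes $\alpha\approx\log m$, and the recourse in Theorem~\ref{thm:sharp} is then at least logarithmic. We now use the forest to reduce it.

\medskip\noindent{\bf High Level Idea:} A new job may need a long run of growing leases before it settles. The forest has two parameters that limit the harm. Its width $D$ bounds the number of time scales at which one short lease inflates quotes, and this controls the ratio. Its depth $R$ bounds the number of jumps needed to home in on any one rank, and this controls the recourse. Roots can be $\alpha$ ranks apart at no extra cost, because the terms of $\Gamma$ decay at that rate.

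\begin{theorem}\label{thm:trade}
Let $R,D$ be positive integers with $\binom{R+D}R\ge\alpha$. Then \dGAP, integer or fractional, has a deterministic algorithm with ratio $8\big(24\alpha(D+5)\big)^\alpha$ and recourse $2R+6$.
\end{theorem}
\begin{proof}
In the fractional case replace each menu by its convex hull. Run the algorithm with the stated ratio as $\rho$. Roots are $S\ge\alpha$ apart, so Lemma~\ref{lem:forest}(b) gives $\Gamma\le D+\sum_{i\ge0}2^{-i/2}\le D+4$. Use Lemma~\ref{lem:charge} with $\beta=1/4$ and $\delta=1$, together with~\eqref{eq:clock}. It shows that every family of charges with disjoint tails for each job has total quote at most $E/2$.

First charge the accepted quote of each renewed lease, with the end of the lease as target. This gives $E\le W+E/2$. So $E\le2W$, the steps have weight at most $4W$, and every family as above has total quote at most $W$.

It remains to count renewed jumps. Fix $j$, with milestones $z_k$. Consider a jump from rank $k$ to rank $k'$, where $k=-\infty$ for the first lease. Its \emph{label} is the least $k''>k'$ visible from $k$. Just before buying the jump, $j$ refused a quote with end $z_{k''}$. If $k'\le\kappa<k''$, then $k'$ is on the root path of $\kappa$ by Lemma~\ref{lem:forest}(c). Distinct jumps have distinct ends. So for every integer $\kappa$,
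\begin{equation}\label{eq:mult}
\text{at most $R+1$ jumps of $j$ have $k'\le\kappa<k''$.}
\end{equation}

If $j$ has a renewed jump, let $\kappa_j$ be the largest rank at which one ends. By~\eqref{eq:mult}, at most $R+1$ renewed jumps have a label above $\kappa_j$, and at most $R+1$ share any one label. For each label $k''\le\kappa_j$ that occurs, charge one corresponding refused quote with target $z_{k''}$. The tails $[z_{k''-1},z_{k''})$ are disjoint, and $j$ is present throughout them. Each of these quotes exceeds $w_j$. Hence, if $j$ has $n_j$ such labels, then $\sum_jn_jw_j\le W$. The renewed jumps thus have weight at most $(R+1)\sum_j(n_j+1)w_j\le2(R+1)W$.
\end{proof}

\begin{corollary}\label{cor:cong}
Let $m\ge4$ and $\binom{R+D}R\ge\log_2m$. For arbitrary menus, and in particular for unsplittable routing in directed networks and for unrelated machines, congestion $O(D\log m)$ times the current optimum can be maintained with recourse $O(R)$.
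\end{corollary}
\begin{proof}
Take $\alpha=\log_2m$ and no assignment costs. Then $\|x\|_\infty\le\|x\|_\alpha\le2\|x\|_\infty$ on $\mathbb{R}^m$.
\end{proof}

Since $\binom{R+D}R\ge(D/R)^R$, recourse $O(R)$ gives ratio $O(R\log^{1+1/R}m)$. Symmetrically, ratio $O(D\log m)$ needs only recourse $O(D\log^{1/D}m)$. In between, recourse $O(\log\log m)$ gives ratio $O(\log m\log\log m)$.

\paragraph{A Note about Computation.} We do not analyze running time. For routing, each quote is a shortest path computation. The loop also evaluates $\OPT$, which is a convex program in the fractional case. In the integer case of Theorem~\ref{thm:trade}, one can use instead the minimum of $\Phi(\sum_j\mathbb{E}v_j)+\sum_j\mathbb{E}\Phi(v_j)$ over distributions on the menus. This is essentially the strengthened relaxation of~\cite{GKP}, and it is at most $2\,\OPT$. Averaging~\eqref{eq:rate} over the distributions shows that Lemma~\ref{lem:charge} still holds, so the ratio at most doubles.

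\section{Lower Bounds}\label{sec:lower}

For a randomized algorithm, ratio and recourse are measured in expectation on each fixed input. A fractional algorithm yields a randomized integer one with the same expected loads and expected reassignment cost: couple the successive distributions of each job optimally. Our arguments against randomized algorithms use only these expectations, so they cover fractional algorithms too.

\subsection{The Ratios Are Optimal}

We start from standard hard instances for arrivals, namely nested machine sets~\cite{ANR,AAGKKV} and a tournament (cf.~\cite{Car}). Repetition then makes reassignments useless.

\begin{theorem}\label{thm:ratio}
The following hold on unrelated machines without assignment costs.
{\rm(a)} With unit weights, no fractional or randomized algorithm with recourse $n^{o(1)}$ on $n$ jobs has a ratio below $\alpha^\alpha$.
{\rm(b)} With arbitrary weights, no deterministic integer algorithm with constant recourse has a ratio below $(2^{1/\alpha}-1)^{-\alpha}$.
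\end{theorem}
\begin{proof}
(a) Fix $m$ and a large integer $U$. For a set $A$ of $k$ machines, define a procedure $\mathrm{Run}(A)$. It inserts $U^k$ jobs of size $k^{-1/\alpha}U^{-k}$, each allowed on any machine of $A$. If $k=1$, this moment is a \emph{checkpoint}. Otherwise it repeats the following $U$ times: drop a uniformly random $a\in A$ and call $\mathrm{Run}(A\setminus\{a\})$. Finally it deletes its own jobs. Starting from all machines, there are $n=mU^m$ jobs, $U^m$ for each $k$. Let $R$ be the recourse.

Choose a uniformly random checkpoint. Let $A_m\supset\dots\supset A_1$ be the sets of the active calls, and let $a_k$ be the machine in $A_k\setminus A_{k-1}$, where $A_0=\emptyset$. Putting the jobs of $A_k$ on $a_k$ costs $\sum_{k\le m}1/k$ in total.

Take a random job of $A_k$, $k\ge2$, and its machine just before the recursive call that contains the checkpoint. That machine is $a_i$ with probability $1/k$ for each $i\le k$. The job is reassigned during this call with probability at most $Rn/U^{m+1}=Rm/U$, which tends to $0$ as $U\to\infty$. So the expected load of $a_i$ is at least
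\[
\sum_{k=i}^mk^{-1-1/\alpha}-o(1)\ge\alpha(i^{-1/\alpha}-m^{-1/\alpha})-o(1).
\]
By Jensen's inequality, the expected cost is at least $\alpha^\alpha\sum_{i\le m}i^{-1}(1-(i/m)^{1/\alpha})^\alpha-o(1)$. Divide by $\sum_{i\le m}1/i$ and let $m\to\infty$.

(b) Take $2^l$ machines. In round $i=1,\dots,l$, pair up the surviving machines. For each pair, present a job of size $2^{i/\alpha}$ allowed on that pair. The machine that receives it survives. Using the other machine every time costs $l2^l$ in total. A machine eliminated in round $i$ has load $(2^{i/\alpha}-2^{1/\alpha})/(2^{1/\alpha}-1)$, and there are $2^{l-i}$ of them. So a completed tournament has ratio tending to $(2^{1/\alpha}-1)^{-\alpha}$ as $l\to\infty$.

Suppose an algorithm with recourse $R\ge1$ has a smaller ratio, and fix $l$ large. Give the $i$th job of the tournament weight $(2R+1)^{-i}$, and keep the jobs on a stack. If the algorithm reassigns a job below the top, delete jobs from the top until no job below the top has been reassigned since the last arrival. Then resume the tournament from the current assignment. The tournament can never be completed, so play goes on forever and $W\to\infty$.

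Each run of consecutive arrivals after the first begins with job $i+1$ for some $i$, and job $i$ was reassigned after the preceding arrival. The run has weight at most $(2R+1)^{-i}/(2R)$. Hence the reassignment cost is at least $2RW-1$, a contradiction.
\end{proof}

\subsection{The Tradeoff Is Optimal}

\noindent{\bf High Level Idea:} Each job has one type of option for each time scale $b$. Type $b$ runs out of room once the job's age passes scale $b$. At each smaller scale, it forces the job to play a halving game of depth $\Theta(\log m)$. So a job must either change type often, or choose types far ahead of its age. The second strategy is safe only if few distinct types are in use, because the optimum can use them one after another.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c$ such that the following holds for all large $m$ and positive integers $R,D$. If a randomized algorithm for congestion on $m$ resources has ratio $D\log_2m$ and recourse $R$, then
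\[
\binom{cR+cD}{cR}\ge\log_2m .
\]
This holds with unit weights, and even for directed routing with unit demands in which each request is confined to a subnetwork.
\end{theorem}
\begin{proof}
Let $h=\lfloor\frac17\log_2m\rfloor$, $S=\lfloor h/(6\log_2h)\rfloor$ and $B=256h^3S$. We may assume $D\le h$, since otherwise the conclusion is trivial. The ratio $\rho$ then satisfies $\rho\le8Dh\le8h^2$.

\emph{The instance.} There are rounds $t=0,\dots,B^S-1$. For $1\le x\le S$, divide the rounds into consecutive \emph{windows} of level $x$, each of length $B^x$. Let $J_x(t)$ be the level-$x$ window containing $t$. Divide each window into $h$ equal consecutive \emph{groups}. Each window $J$ has an independent uniform string $\sigma^J\in\{0,1\}^h$.

In round $t$, a job $(t,\kappa)$ arrives for each $\kappa\in[S]=\{1,\dots,S\}$. We then \emph{observe} the algorithm. After that, each job $(t',\kappa)$ for which $J_\kappa(t')$ ends with round $t$ departs.

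The resources are $S$ \emph{buffers} and all tuples $(J,\pi,g,\omega)$, where $J$ is a window, $\pi:[S]\to[S]$, $g\in\mathbb{Z}_S$ and $\omega\in\{0,1\}^h$. There are at most $S+(BS)^SS2^h\le2^{3h}$ of them. An option of job $(t,\kappa)$ consists of a \emph{type} $b\in[\kappa]$ and bits $y_1,\dots,y_{b-1}$. It loads buffer $b$ by $1/(SB^b)$. In addition, for each $x<b$, let $t$ lie in group $i$ of $J=J_x(t)$. The option puts load $hS/B^x$ on every $(J,\pi,g,\omega)$ such that
\[
\pi(b)=\kappa,\qquad g\equiv t+b\pmod S,\qquad\omega\text{ begins with }(\sigma^J_1,\dots,\sigma^J_{i-1},y_x).
\]

To obtain a routing instance, make each resource an arc, with capacity the reciprocal of its load above. Add connecting arcs of huge capacity from a source and from every head to every tail and to a sink. This takes at most $2^{7h}\le m$ arcs. For a fixed job, different types use disjoint resources, as do the two values of each $y_x$. So the menu is exactly the path set of a subnetwork: a branch for each $b$, made of $b-1$ two-way choices in series followed by the buffer.

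\emph{The optimum is at most $1$ at each observation.} In round $u$, give job $(t,\kappa)$ the least type $b$ with $u\in J_b(t)$, and set $y_x=1-\sigma^J_i$ in the notation above. Buffer $b$ is used only by the at most $SB^b$ jobs from $J_b(u)$. Now take $(J,\pi,g,\omega)$ with $J$ of level $x$. It can be loaded only if $u\notin J$, and then all jobs from $J$ have the same type. This determines $\kappa$ and $t\bmod S$. At most one group $i$ has $\omega$ beginning with $(\sigma^J_1,\dots,\sigma^J_{i-1},1-\sigma^J_i)$. So at most $B^x/(hS)$ jobs load this resource.

\emph{Three constraints on the algorithm.} For $x\le\kappa$, \emph{stage} $x$ of job $(t,\kappa)$ begins at the observation in the last round of its group in $J_x(t)$. It lasts until stage $x+1$ begins or the job departs. It therefore extends at least to the observation in the last round of $J_x(t)$. Let $b_x$ be the job's type when stage $x$ begins. All probabilities below include a uniform choice of $t$.

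First, let $M(\kappa,x)$ be the probability that the job is reassigned during stage $x$. The recourse bound gives
\begin{equation}\label{eq:M}
\sum_{\kappa,x}M(\kappa,x)\le RS .
\end{equation}

Second, the buffers hold in expectation at most $2\rho SB^{x-1}$ jobs of type below $x$ at any observation. A group of level $x$ has $B^x/h$ jobs for each $\kappa$, and they begin stage $x$ together. So for all $x\le\kappa$,
\begin{equation}\label{eq:buffer}
\Pr[b_x<x]\le2\rho Sh/B\le1/16 .
\end{equation}

Third, for $b>x$ let $P(\kappa,x,b)$ be the probability of the following event: job $(t,\kappa)$ begins stage $x$ with type $b$ and $y_x=\sigma^J_i$, and is not reassigned during that stage. Take it to be $0$ if $\kappa<b$. Let $G(x,b)=\max_\kappa P(\kappa,x,b)$. Fix $x$, and choose $\pi$ so that $\pi(b)$ attains this maximum for each $b>x$. Choose a level-$x$ window $J$ and $g$ uniformly. At the last observation in $J$, the expected load of $(J,\pi,g,\sigma^J)$ is at least $h\sum_{b>x}G(x,b)$. Hence
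\begin{equation}\label{eq:G}
\sum_{b>x}G(x,b)\le\rho/h\le8D .
\end{equation}

\emph{A dichotomy.} Take integers $a,l\ge1$ with $a+l\le S/2$. Let $1\le x\le S-a-l+1$ and $\kappa=x+a+l-1$. If $b_x<x+l$, then the job is reassigned in one of the stages $x,\dots,x+l-1$, or else $b_{x+l}<x+l$. For the case $b_x\ge x+l$, note that $\sigma^J_i$ has not appeared in any menu when stage $x$ begins. So it equals $y_x$ with conditional probability $1/2$. Using~\eqref{eq:buffer} for the first case, we get
\[
1\le\Big(\frac1{16}+\sum_{x'=x}^{x+l-1}M(\kappa,x')\Big)+2\Big(M(\kappa,x)+\sum_{b=x+l}^{\kappa}G(x,b)\Big).
\]
For $d\ge1$ define $\mu(d)=\sum_\kappa M(\kappa,\kappa-d+1)$ and $\gamma(d)=\sum_xG(x,x+d)$. By~\eqref{eq:M} and~\eqref{eq:G}, these have total mass at most $RS$ and $8DS$. Summing the last display over the at least $S/2$ values of $x$ gives
\[
\frac{15S}{32}\le3\sum_{a<d\le a+l}\mu(d)+2\sum_{l\le d<a+l}\gamma(d).
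\]
So one of the two sums is at least $S/11$.

\emph{Counting.} Start from $(a,l)=(1,1)$ and repeat while $a+l\le S/2$. If the $\mu$-sum is at least $S/11$, write down $0$ and replace $a$ by $a+l$. Otherwise write down $1$ and replace $l$ by $a+l$. The ranges of the $\mu$-sums used are disjoint, and so are those of the $\gamma$-sums. So the final word has at most $11R$ zeros and at most $88D$ ones.

By induction, $a-1$ and $l-1$ count the distinct subsequences of the current word that end in $0$ and in $1$, respectively. Thus $a+l-1$ counts all its distinct subsequences, including the empty one. There are $\binom{X+Y+2}{X+1}-1$ binary words with at most $X$ zeros and at most $Y$ ones. Therefore, at the end,
\[
\frac S2<a+l\le\binom{11R+88D+2}{11R+1}\le\binom{89R+89D}{89R}.
\]
Finally, $\binom{2X+2Y}{2X}\ge\binom{X+Y}X^2$, and $(S/2)^2\ge\log_2m$ for large $m$. So $c=178$ works.
\end{proof}

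Theorem~\ref{thm:lower} is the converse of Corollary~\ref{cor:cong} up to the constant $c$. In particular, for constant recourse $R$ at least some absolute constant, the optimal ratio is $\log^{1+\Theta(1/R)}m$. Taking $\alpha=\log_2m$ shows that Theorem~\ref{thm:trade} is optimal in the same sense for large $\alpha$.

\section{Conclusion}

Greedy assignment at marginal cost keeps its optimal guarantees under departures, provided jobs buy time as well as resources. The extra cost is a number of reassignments independent of the size of the system, and for general menus we have determined how this number trades against the ratio.

Three questions remain. Is ratio $O(\log m)$ with constant recourse possible on unrelated machines, or for unconfined directed routing? Can the recourse bounds be made to hold for every update, rather than on average? And does leasing extend to convex covering programs, in which one variable serves many constraints?

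\end{document}
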